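# Cofibrant bar–cobar resolutions of optimal size over any ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehling and Vallette constructed a functorial cofibrant resolution of augmented dg operads over a commutative ring. In a fixed arity $n\ge3$, its number of generators grows exponentially with the degree. We construct such a resolution from *any* choice of projective resolutions over the automorphism groups of trees. In characteristic $p$, the minimal choice gives a natural retract of their functor. For reduced operads of finite type it has $O(t^{\lfloor n/p\rfloor})$ generators of arity $n$ and degree at most $t$, and this exponent is optimal. The construction also applies, with or without units, to cyclic operads, modular operads, dioperads, properads and wheeled properads. For Koszul operads we obtain minimal models. We also obtain a small integral resolution of the Lie operad and a cofibrant $E_\infty$-operad generated by the Fox–Neuwirth cells.

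## 1. Introduction

Let $k$ be a commutative ring.

### Previous results

Dehling and Vallette [DV, Theorem 2] construct a functorial resolution $\widetilde\Omega\widetilde{\mathrm B}P\to P$ of non-unital dg operads. They prove that it is cofibrant if $P$ is non-negatively graded and degreewise $k$-projective. They identify it with $\Omega\mathrm B(P\otimes\mathcal E)$, where $\mathcal E$ is the Barratt–Eccles operad. They leave for future work the unital, cyclic and modular cases, smaller resolutions by Koszul duality, weak $L_\infty$-algebras, and an $E_\infty$-operad related to the Fox–Neuwirth cells.

The best related results that I know are the following.

* **Ordinary operads.** Units and unbounded complexes can be handled by applying the Boardman–Vogt construction of Berger and Moerdijk [BM] to $P\otimes\mathcal E$. Over a field, see also Le Grignou and Roca i Lucio [LR]. These resolutions have exponential size.
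* **Smaller resolutions.** Dehling [De] posed the problem of finding a small cofibrant resolution of $\mathrm{Lie}$ over any ring, and constructed one in low degrees; see also [BKS]. The surjections cooperad of Brantner, Campos and Nuiten [BCN] yields a complete resolution, again exponential in each arity $n\geq3$.
* **Other structures.** For cyclic operads, modular operads and properads, the bar–cobar construction is a cofibrant resolution in characteristic zero [GK, Va, KW, DSVV]. Tensoring with an analogue of $\mathcal E$ cannot extend this to $\mathbb Z$, because no such analogue exists (Proposition 7).

The small object argument always provides some functorial cofibrant replacement. Our concern, as in [DV], is a resolution of bar–cobar shape with prescribed generators.

### New results

Let $\mathfrak G$ be one of the following classes of connected graphs with at least one leg.

| Graphs | $\mathfrak G$-operads |
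|---|---|
| rooted trees | operads, with arities 0 and 1 allowed |
| trees | cyclic operads |
| directed trees | dioperads |
| graphs with genus labels | modular operads |
| directed graphs | wheeled properads |
| directed graphs without directed cycles | properads |

Write $\partial\Gamma$ for the corolla obtained by contracting all edges of $\Gamma$. Write $P(\Gamma)$ for the tensor product of the components of $P$ over the vertices of $\Gamma$. Automorphisms of graphs may permute legs.

In the first five cases, let $\mathrm{or}(\Gamma)$ be $k$ in degree $|E(\Gamma)|$, with $\operatorname{Aut}\Gamma$ acting by the sign of the permutation of the edges. For properads, let it be $k$ in degree $|\mathrm{Vert}(\Gamma)|-1$, with the sign of the permutation of the vertices.

**Theorem A.** *For each isomorphism class of graphs, choose any projective resolution $M(\Gamma)\to\mathrm{or}(\Gamma)$ over $k[\operatorname{Aut}\Gamma]$. There is a functor $R=R_M$ on non-unital dg $\mathfrak G$-operads, with a natural morphism $R(P)\to P$, such that $R(P)$ is freely generated, as a graded $\mathfrak G$-operad, by*
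$$M[P](c)=\bigoplus_{[\Gamma]}k[\operatorname{Iso}(\partial\Gamma,c)]\otimes_{\operatorname{Aut}\Gamma}\big(M(\Gamma)\otimes P(\Gamma)\big).\tag{1}$$
*It has the following properties.*

1. *For every $P$ and every corolla $c$, the map $R(P)(c)\to P(c)$ is a split surjective chain homotopy equivalence over $k$.*
2. *$R(P)$ is cofibrant if and only if every $P(c)$ is a cofibrant complex of $k$-modules. No boundedness is required.*
3. *There is a unital version $R^u(P)\to P$, natural for all unital morphisms. Suppose that the unit $\mathbf 1\to P$ is injective and that its cokernel is cofibrant over $k$. Then $R^u(P)$ is a cofibrant resolution of $P$, freely generated by $M[P]/M[\mathbf 1]$.*

Call a non-unital operad *reduced* if it vanishes in arities $0$ and $1$. We regard $\mathrm{Com}$ and $\mathrm{Lie}$ as reduced operads. For an operad $Q$, let $g_n(Q;t)$ be the rank of its indecomposables of arity $n$ and degree at most $t$. For a quasi-free operad, this counts the generators. All asymptotics are for fixed $n\geq2$ and $t\to\infty$. For the Dehling–Vallette resolution, $g_n$ grows at least like $(n!-1)^t$ whenever $P(n)\ne0$.

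**Theorem B.**

1. *The Dehling–Vallette resolution is $R_M$ for one choice of $M$. Over a field, and for each $\mathfrak G$, the functor $R_{\min}$ defined by minimal projective resolutions is unique up to natural isomorphism. It is a natural retract of every $R_M$.*
2. *Let $k$ be a field of characteristic $p>0$, and let $P$ be a reduced operad with every $P(n)$ finite-dimensional. Then*
$$g_n(R_{\min}P;t)=O(t^{\lfloor n/p\rfloor}).$$
*Over $\mathbb Z$, one choice of $M$ gives $O(t^{\lfloor n/2\rfloor})$ for all reduced $P$ with every $P(n)$ free of finite rank.*
3. *The exponent $\lfloor n/p\rfloor$ is optimal, even among non-functorial resolutions. Over a field of characteristic $p$, every cofibrant resolution $Q$ of $\mathrm{Lie}$ satisfies $g_n(Q;t)\ge\gamma_n t^{\lfloor n/p\rfloor}$ for large $t$, where $\gamma_n>0$.*

Let $F$ denote the free non-unital operad functor. Here a reduced operad $P$ with zero differential is called *Koszul* if there is a quasi-isomorphism $(F(C),\delta)\to P$ in which $C(0)=C(1)=0$ and each $C(n)$ is a finitely generated projective $k$-module concentrated in one degree.

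**Theorem C.** *Let $P$ be Koszul. For any projective resolutions $V(n)\to C(n)$ over $k[S_n]$, $n\geq2$, there is a cofibrant resolution $(F(V),d)\to P$ whose differential has linear part $d_V$. Over a field, minimal resolutions give a model $P_{\min}$ that is a retract of every cofibrant resolution of $P$.*

**Corollary D.**

1. *Over a field of characteristic $p$,*
$$g_n(\mathrm{Lie}_{\min};t)=\Theta(t^{\lfloor n/p\rfloor}),\qquad g_n(\mathrm{Com}_{\min};t)=\Theta(t^{v_p(n)}),$$
*where $v_p$ is the $p$-adic valuation. Over $\mathbb Z$ there is a cofibrant $E_\infty$-operad with $g_n=O(t^{\max_p v_p(n)})$.*
2. *Over any ring, $\mathrm{Lie}$ has a cofibrant resolution freely generated by $n$-ary operations $\ell_{a_1,\dots,a_{n-1}}$ without symmetries. Here $n\ge2$ and $a_i\ge0$, and the degree is $n-2+\sum a_i$.*
3. *Over any ring, there is a cofibrant $E_\infty$-operad freely generated by the Fox–Neuwirth cells. The linear part of its differential is the Fox–Neuwirth boundary.*

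The differentials are constructed recursively. I do not give closed formulas, and they need not be quadratic. Components without legs are excluded throughout; the remark after the proof of Theorem A(1) explains why.

The proof combines Boardman and Vogt's edge lengths [BV] with a lifting argument in the style of Wall [Wa]. We lift one graph at a time, before taking any coinvariants. For this reason the resolutions $M(\Gamma)$ need no multiplicative structure.

## 2. Conventions

### Complexes

Complexes are unbounded and homologically graded. Tensor products over finite sets are unordered and follow the Koszul sign rule. A *trivial fibration* is a surjective quasi-isomorphism. An operad of any kind is *cofibrant* if it has the left lifting property against trivial fibrations, as in [DV].

For a finite group $G$, a complex $U$ of $kG$-modules is *cofibrant* if $\operatorname{Hom}_G(U,-)$ preserves trivial fibrations. Cell complexes and bounded-below complexes of projectives are cofibrant. Cofibrant complexes are degreewise projective. They are closed under sums, retracts and extensions, and, for $G=1$, under tensor products.

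Write $D$ for the differential of a Hom complex. The definition gives the following lifting principle.

> $(*)$ Let $U$ be cofibrant and $\pi:Y\to Y'$ a trivial fibration. Suppose that $y\in\operatorname{Hom}_G(U,Y)$ is a cycle and $\pi y=Dz$. Then $z$ has a lift $\tilde z$ with $D\tilde z=y$. In particular, cycles lift to cycles.

All filtrations below are exhaustive and start at a finite stage. A filtered map is therefore a quasi-isomorphism if its associated graded map is one.

### Graphs

A graph has finitely many vertices and finitely many half-edges, each attached to a vertex. Some half-edges are paired into *edges*, and the others are *legs*. A *corolla* has one vertex and no edges. A rooted tree is a directed tree with exactly one outgoing half-edge at each vertex.

Let $A,B\subseteq E=E(\Gamma)$.

* The graph $\Gamma/A$ is obtained by collapsing each component of $(\mathrm{Vert}(\Gamma),A)$ to a vertex. In the modular case, that vertex receives the total genus of the component.
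* The graph $\Gamma\setminus B$ is obtained by cutting each edge of $B$ into two legs. Its components belong to $\mathfrak G$.

Call $A$ *admissible* if $\Gamma/A\in\mathfrak G$. This is automatic except for properads. A *minor* of $\Gamma$ is a pair $(A,B)$ of disjoint subsets such that $A$ and $E\setminus B$ are admissible. It is *proper* if it differs from $(\emptyset,\emptyset)$. Each class $\mathfrak G$ is closed under substitution of graphs into vertices. Hence minors of the components of $\Gamma/A\setminus B$ combine with $(A,B)$ to give a minor of $\Gamma$.

For a corolla $c$, let $\mathcal C_c$ be the category of graphs $\Gamma$ equipped with an isomorphism $\partial\Gamma\cong c$. A morphism $\Gamma\to\Gamma'$ is an admissible set $A$ together with an isomorphism $\Gamma/A\cong\Gamma'$ over $c$. The object $c$ is terminal. The automorphism group $\operatorname{Aut}_c\Gamma$ consists of the automorphisms of $\Gamma$ that fix every leg.

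A *collection* $V$ is a functor from the groupoid of corollas to complexes. Substitution makes
$$F(V)(c)=\bigoplus_{[\Gamma]\in\mathcal C_c}V(\Gamma)_{\operatorname{Aut}_c\Gamma}$$
a monad. Its algebras are the non-unital $\mathfrak G$-operads. Such an operad $P$ defines a functor $\Gamma\mapsto P(\Gamma)$ on each $\mathcal C_c$.

## 3. The construction

A *family* is a functor from the groupoid of graphs to complexes, or to graded modules. We extend families to disjoint unions of graphs by tensor products. A *system* is a family $X$ with maps
$$X(\Gamma/A\setminus B)\longrightarrow X(\Gamma)$$
for all minors. These maps must be natural for isomorphisms, transitive, and equal to the identity for $(\emptyset,\emptyset)$. The constant family $\underline k$ is a system.

For a family $M$, put
$$N_M(\Gamma)=\bigoplus_{(\emptyset,B)}M(\Gamma\setminus B),\qquad 
\mathsf TM(\Gamma)=\bigoplus_{(A,B)}M(\Gamma/A\setminus B)=\bigoplus_{A}N_M(\Gamma/A).$$
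The sums run over minors and over admissible sets. The system $\mathsf TM$ is free on $M$. Morphisms out of it and derivations of it are therefore specified by their restrictions to $M$.

Given a system $X$ and a $\mathfrak G$-operad $P$, define
$$X\langle P\rangle(c)=X\otimes_{\mathcal C_c}P .$$
This is the quotient of $\bigoplus_\Gamma X(\Gamma)\otimes P(\Gamma)$ by the relations $f^*x\otimes q=x\otimes f_*q$.

The collection $X\langle P\rangle$ is a $\mathfrak G$-operad. To compose elements $x_v\otimes q_v\in X(\Gamma_v)\otimes P(\Gamma_v)$ along a graph $\Lambda$, substitute the $\Gamma_v$ into $\Lambda$ to obtain $\Gamma$. Apply $X(\Gamma\setminus E(\Lambda))\to X(\Gamma)$ to $\bigotimes x_v$, and retain the labels $\bigotimes q_v$. Transitivity shows that this is well defined and associative.

**Lemma 1.** *We have $\underline k\langle P\rangle=P$. For every family $M$,*
$$(\mathsf TM)\langle P\rangle(c)=\bigoplus_{[\Gamma]\in\mathcal C_c}N_M(\Gamma)\otimes_{\operatorname{Aut}_c\Gamma}P(\Gamma)=F(M[P])(c),\tag{2}$$
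*compatibly with compositions.*

*Proof.* As functors on $\mathcal C_c^{\mathrm{op}}$,
$$\underline k=k\,\mathcal C_c(-,c),\qquad 
\mathsf TM=\bigoplus_{[\Gamma]}k\,\mathcal C_c(-,\Gamma)\otimes_{\operatorname{Aut}_c\Gamma}N_M(\Gamma).\tag{3}$$
The Yoneda lemma gives the first assertion and the first equality in (2). For the second equality, a graph $\Gamma$ with a minor $(\emptyset,B)$ is the same thing as a graph $\Lambda=\Gamma/(E\setminus B)$ with a graph substituted into each vertex. This is an equivalence of groupoids, compatible with further substitution. ∎

**Lemma 2.** *If every $M(\Gamma)$ is degreewise projective over $\operatorname{Aut}\Gamma$, then $N_M(\Gamma)$ is degreewise projective over $\operatorname{Aut}_c\Gamma$.*

*Proof.* The construction is functorial in the graded family $M$, so it preserves retracts. We may therefore assume that the $M(\Gamma)$ have natural homogeneous bases on which the groups $\operatorname{Aut}\Gamma$ act freely.

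Then $N_M(\Gamma)$ has a basis indexed by tuples $(B,(s_i))$, with one basis element $s_i$ for each component $\Gamma_i$ of $\Gamma\setminus B$. The group $\operatorname{Aut}_c\Gamma$ permutes this basis up to sign.

Suppose that $h$ fixes such a tuple. If $h$ fixes a half-edge of $\Gamma_i$, then it preserves $\Gamma_i$ and fixes $s_i$. It is thus the identity on $\Gamma_i$, and so it fixes a half-edge of each adjacent component. Since $h$ fixes a leg and $\Gamma$ is connected, $h=1$. The module is therefore free. ∎

**Lemma 3.** *There is a differential $\delta$ on $K=\mathsf T(\mathrm{or})$ and a trivial fibration of systems $K\to\underline k$.*

*Proof.* In the first five cases, put $\sigma(\Gamma)=(0,\infty)^E$. For properads, let $\sigma(\Gamma)$ consist of the positive functions of the form
$$\ell(e)=h(\text{source of }e)-h(\text{target of }e),\qquad h:\mathrm{Vert}(\Gamma)\to\mathbb R .$$
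This is the open order cone; compare [St]. In every case, $\sigma(\Gamma)$ is a nonempty relatively open convex cone. Its orientation module, placed in degree $\dim\sigma(\Gamma)$, is $\mathrm{or}(\Gamma)$. For disjoint unions, take products.

Let $\bar\sigma(\Gamma)$ be the closure in $[0,\infty]^E$. We claim that
$$\bar\sigma(\Gamma)=\coprod_{(A,B)}\sigma(\Gamma/A\setminus B),\tag{4}$$
where the union runs over minors, and $\ell=0$ on $A$ and $\ell=\infty$ on $B$. In the first five cases, this is the decomposition of a cube into open faces.

For properads, let $\ell$ be a limit of functions $\ell_j\in\sigma(\Gamma)$ with heights $h_j$. Let $A$ and $B$ be the sets on which $\ell$ is zero and infinite. On each component of $\Gamma\setminus B$, the $h_j$ converge after adding constants. The limit descends to $\Gamma/A\setminus B$ and decreases strictly along its edges. Thus that graph has no directed cycle, and $\ell$ lies in its cone. A directed cycle in $\Gamma/(E\setminus B)$ would give a closed walk in $\Gamma$ whose signed $\ell_j$-length tends to infinity. This is impossible, because that length is zero. So $E\setminus B$ is admissible, and by substitution $A$ is admissible too.

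Conversely, let $h$ represent a point of $\sigma(\Gamma/A\setminus B)$. Choose strictly decreasing height functions $g$ on $\Gamma/(E\setminus B)$ and $h_0$ on $\Gamma$. For large $j$, the heights $h+jg+h_0/j$ give points of $\sigma(\Gamma)$ that converge to the given point. This proves (4).

Each stratum in (4) is an open cell, and its closure adds only strata of lower dimension. In the coordinates $e^{-\ell}$, all strata are semialgebraic. The skeletal filtration therefore gives a cellular chain complex $K(\Gamma)$ that computes the homology of $\bar\sigma(\Gamma)$. The inclusions $\bar\sigma(\Gamma/A\setminus B)\subseteq\bar\sigma(\Gamma)$ make $K$ a system, with underlying graded system $\mathsf T(\mathrm{or})$.

Finally, fix $\ell_0\in\sigma(\Gamma)$. The homotopy $\ell\mapsto\ell+s\ell_0$, for $s\in[0,\infty]$, contracts $\bar\sigma(\Gamma)$ to a point. So the augmentation $K(\Gamma)\to k$ is a quasi-isomorphism. ∎

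**Lemma 4.** *Let $\varepsilon:M(\Gamma)\to\mathrm{or}(\Gamma)$ be projective resolutions. There is a differential $d$ on the system $X=\mathsf TM$ with these properties:*

* *On $M(\Gamma)$ we have $d=d_M+\theta$, where $\theta$ takes values in the summands indexed by proper minors.*
* *The map $\mathsf T\varepsilon:X\to K$ is a chain map.*

*For every such differential, $X\to K$ is a trivial fibration.*

*Proof.* Let $X^{<e}$ and $K^{<e}$ be the subsystems generated by graphs with fewer than $e$ edges. Suppose that $d$ has been constructed on $X^{<e}$.

Filter $X^{<e}(\Gamma)$ and $K^{<e}(\Gamma)$ by the number of edges of $\Gamma/A\setminus B$. Both $\theta$ and $\delta$ lower this number. The associated graded map is thus a sum of tensor products of the maps $\varepsilon$, which are surjective homotopy equivalences over $k$. Hence $X^{<e}(\Gamma)\to K^{<e}(\Gamma)$ is a trivial fibration.

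Now let $\Gamma$ have $e$ edges. Then $X^{<e}(\Gamma)$ is exactly the sum over the proper minors. The map
$$\delta\varepsilon\in\operatorname{Hom}_{\operatorname{Aut}\Gamma}\big(M(\Gamma),K^{<e}(\Gamma)\big)$$
is a cycle of degree $-1$. By $(*)$, it lifts to a cycle $\theta:M(\Gamma)\to X^{<e}(\Gamma)$. Make this choice once for each isomorphism class, and extend $d_M+\theta$ as a derivation.

The cycle equation $d\theta+\theta d_M=0$ says that $d^2=0$ on the new generators. Since $d^2$ is a derivation, it vanishes. The map $\mathsf T\varepsilon$ commutes with the differentials on generators, and hence everywhere. This completes the induction. The same filtration proves the last assertion. ∎

**Definition.** Put $R_M(P)=X\langle P\rangle$, for any $X$ as in Lemma 4. The composite $X\to K\to\underline k$ induces a natural morphism $\epsilon:R_M(P)\to P$.

By Lemma 1, the underlying graded operad of $R_M(P)$ is free on (1).

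## 4. The non-unital theorem

*Proof of Theorem A(1).* Work in the abelian category of functors from $\mathcal C_c^{\mathrm{op}}$ to $k$-modules. By (3) and Lemma 2, $X$ is a non-negatively graded complex of projective objects. By Lemmas 3 and 4, it resolves $\underline k$. But $\underline k$ is representable, and hence itself projective. So $X\to\underline k$ is a split surjective chain homotopy equivalence. The additive functor $-\otimes_{\mathcal C_c}P$ preserves this property. ∎

*Remark.* The leg used in Lemma 2 is necessary. Take $k=\mathbb F_2$, minimal $M$, and the cyclic operad that is $k$ on the one-legged corolla and zero elsewhere. If legless graphs were allowed, the graph with two vertices and one edge would contribute the infinite-dimensional homology of $\mathbb Z/2$.

**Lemma 5.** *Let $P'\subseteq P$ be $\mathfrak G$-operads such that all components of $P'$ and $P/P'$ are cofibrant over $k$. Then $R(P')\to R(P)$ has the left lifting property against trivial fibrations.*

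*Proof.* Let $V_e\subseteq M[P]$ be the part indexed by graphs with $e$ edges, with differential $d_V=d_M+d_P$. Define $V'_e\subseteq M[P']$ in the same way.

The complex $U_\Gamma=P(\Gamma)/P'(\Gamma)$ is an iterated extension of tensor products of cofibrant complexes, so it is cofibrant. By (1), for any complex $Y$ of $\operatorname{Aut}(c)$-modules,
$$\operatorname{Hom}_{\operatorname{Aut}c}\big((V_e/V'_e)(c),Y\big)\cong\prod_{[\Gamma]}\operatorname{Hom}_{\operatorname{Aut}\Gamma}\big(M(\Gamma),\operatorname{Hom}_k(U_\Gamma,Y)\big).$$
The product runs over graphs with $e$ edges and $\partial\Gamma\cong c$. It follows that $V_e/V'_e$ is equivariantly cofibrant. The map $V'_e\to V_e$ is injective because $M(\Gamma)$ is degreewise projective.

On $V_e$, the differential of $R(P)$ is $d_V+\theta$. Here $\theta$ takes values in the suboperad generated by the $V_j$ with $j<e$.

Consider a lifting problem against a trivial fibration $\pi:Y\to Y'$. Suppose that a lift $a$ has been defined on that suboperad. By degreewise projectivity, there is a graded equivariant map $a':V_e\to Y$ that lifts the given map to $Y'$ and extends the given map on $V'_e$. The defect $Da'-a\theta$ is a cycle in the equivariant Hom complex from $V_e/V'_e$ to $\ker\pi$. That complex is acyclic, so the defect equals $Dh$ for some $h$. The map $a'-h$ extends the lift to $V_e$. Induction on $e$ finishes the proof. ∎

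*Proof of Theorem A(2).* Sufficiency is Lemma 5 with $P'=0$.

Conversely, suppose that $R(P)$ is cofibrant. By the small object argument, it is a retract of a cell operad $(F(V),d)$. Here $V$ is equivariantly free on a well-ordered set of generators, and the differential of a generator involves only earlier ones.

Apply the proof of Lemma 2 to $V$, regarded as a family supported on corollas. It shows that $F(V)(c)$ has a $k$-basis of graphs labelled by generators. The differential strictly lowers the multiset of labels in the multiset order, which is a well-order. So $F(V)(c)$ is a cell complex. By part (1), $P(c)$ is a retract of it, and is therefore cofibrant. ∎

## 5. Units

A *unit corolla* has two legs. It has genus zero in the modular case, and one input and one output in the directed cases. Let $\mathbf 1$ be the $\mathfrak G$-operad that is $k$, with trivial action, on unit corollas and zero elsewhere.

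A *unital* $\mathfrak G$-operad is a $\mathfrak G$-operad with a morphism $\mathbf 1\to P$ such that inserting a vertex labelled $1$ into an edge or a leg does not change a composite. The left adjoint to the forgetful functor is $Q\mapsto Q_+=\mathbf 1\oplus Q$.

For unital $P$, define the following pushout of unital $\mathfrak G$-operads:
$$R^u(P)=R(P)_+\sqcup_{R(\mathbf 1)_+}\mathbf 1 .$$
Thus the image of each $x\in R(\mathbf 1)$ is identified with $\epsilon(x)\in\mathbf 1$. The map $\epsilon$ induces a natural map $R^u(P)\to P$.

Assume the hypothesis of Theorem A(3). A unital morphism $R^u(P)\to Y$ is the same as a morphism $R(P)\to Y$ extending $R(\mathbf 1)\to\mathbf 1\to Y$. Hence $R^u(P)$ is cofibrant, by Lemma 5.

The proof of that lemma also gives a graded equivariant splitting $M[P]=M[\mathbf 1]\oplus V'$. Consequently $R^u(P)=F(V')_+$ as a graded operad. It remains to prove that $R^u(P)\to P$ is a quasi-isomorphism. We begin with the augmented case.

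**Lemma 6.** *For every non-unital $Q$, the natural map $j:R(Q)_+\to R^u(Q_+)$ is a quasi-isomorphism.*

*Proof.* A *subdivision* $\tilde\Gamma$ of $\Gamma$ inserts $i_x\ge0$ unit vertices into each edge or leg $x$. An edge is thereby divided into $i_x+1$ edges, and a leg acquires $i_x$ edges. We call these edges *segments*. Put
$$\tilde M(\Gamma)=\bigoplus_{\tilde\Gamma}M(\tilde\Gamma).$$
This is a sum of modules induced from the stabilizers of subdivisions. Each stabilizer embeds in the corresponding group $\operatorname{Aut}\tilde\Gamma$. Hence $\tilde M(\Gamma)$ is degreewise projective over $\operatorname{Aut}\Gamma$.

Sorting the vertex labels into $\mathbf 1$ and $Q$ gives $M[Q_+]=M[\mathbf 1]\oplus\tilde M[Q]$. Therefore $R^u(Q_+)=F(\tilde M[Q])_+$ as a graded operad.

*Step 1: a filtration.* Give a generator in $\tilde M(\Gamma)\otimes Q(\Gamma)$ the weight $|E(\Gamma)|$, and add weights in composites. Consider the term of $\theta$ indexed by a minor $(A,B)$ of $\tilde\Gamma$.

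The weight drops if $A$ contains all segments of some edge of $\Gamma$, or if $B$ contains a segment of an edge of $\Gamma$. Otherwise $B$ lies in the legs. One component of the minor is then a subdivision of $\Gamma$ with unchanged $Q$-labels. The other components are chains of units, which $\epsilon$ replaces by scalars.

These weight-preserving terms, together with $d_M$, define an operator $\tilde d$ on $\tilde M(\Gamma)$ that does not depend on $Q$. The associated graded differential is induced by $\tilde d+d_Q$. In particular $\tilde d^2=0$: take $Q$ with zero differential and compositions, and with one equivariantly free generator for each vertex of $\Gamma$.

The map $\operatorname{gr}j$ is induced by the inclusion $(M,d_M)\to(\tilde M,\tilde d)$.

*Step 2: this inclusion is a quasi-isomorphism.* Define $\widetilde{\mathrm{or}}$ in the same way, using $K$ in place of $X$. Filtering by the number of edges of $\tilde\Gamma$ shows that $\tilde M(\Gamma)\to\widetilde{\mathrm{or}}(\Gamma)$ is a quasi-isomorphism. It therefore suffices to treat the inclusion $\mathrm{or}(\Gamma)\to\widetilde{\mathrm{or}}(\Gamma)$.

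The weight-preserving strata of $\bar\sigma(\tilde\Gamma)$ form the open subset on which every edge of $\Gamma$ has finite positive total length. Record these total lengths, the proportions in which they are divided, and the lengths of the segments on the legs. This identifies the subset with
$$\sigma(\Gamma)\times\prod_{x\text{ edge}}\Delta^{i_x}\times\prod_{x\text{ leg}}[0,\infty]^{i_x}.$$
Consequently, as complexes of $k$-modules,
$$\widetilde{\mathrm{or}}(\Gamma)\cong\mathrm{or}(\Gamma)\otimes\bigotimes_{\text{edges}}S\otimes\bigotimes_{\text{legs}}L,$$
where $S$ and $L$ each have one basis element $b_i$ in every degree $i\ge0$.

In $S$, the faces of the simplex give
$$db_i=\sum_{r=0}^i(-1)^r\,b_{i-1}.$$
In $L$, number the segments outwards from the original vertex. Contracting segment $r$ contributes $(-1)^rb_{i-1}$. Cutting it detaches a chain of units of degree $i-r$, which $\epsilon$ kills unless $r=i$. Hence
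$$db_i=\Big(\sum_{r=1}^i(-1)^r+(-1)^{i-1}\Big)b_{i-1}.$$
In both complexes, $db_i=\pm b_{i-1}$ for even $i>0$, and $db_i=0$ for odd $i$. So both contract onto $kb_0$, which proves the claim.

*Step 3: coinvariants.* The map $M(\Gamma)\to\tilde M(\Gamma)$ is a quasi-isomorphism of bounded-below complexes of projectives, and hence a homotopy equivalence over $k$. It follows that $N_M(\Gamma)\to N_{\tilde M}(\Gamma)$ is a quasi-isomorphism. By Lemma 2, it is a homotopy equivalence over $\operatorname{Aut}_c\Gamma$. Formula (2) now shows that $\operatorname{gr}j$ is a quasi-isomorphism. ∎

*End of the proof of Theorem A(3).* Lemma 6 and Theorem A(1) settle the case $P=Q_+$.

In general, filter $P$ by placing $\mathbf 1$ in filtration $0$ and all of $P$ in filtration $1$. Compositions respect this filtration. We have $\operatorname{gr}P=Q_+$, where $Q=P/\mathbf 1$. In $Q$, compositions along graphs with at least two vertices vanish, and contractions of loops are induced from $P$.

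Give $M[P]$, $R(P)$ and $R^u(P)$ the induced filtrations. The filtration of $P$ splits over $k$, and each $M(\Gamma)$ is degreewise projective. Hence $\operatorname{gr}M[P]=M[\operatorname{gr}P]$. This collection is degreewise equivariantly projective, so the filtration of $M[P]$ splits equivariantly. Its weight zero part is $M[\mathbf 1]$, and we take $V'$ to be the sum of the parts of positive weight.

The chain map $R(\operatorname{gr}P)_+=\operatorname{gr}R(P)_+\to\operatorname{gr}R^u(P)$ induces a map
$$R^u(\operatorname{gr}P)\longrightarrow\operatorname{gr}R^u(P).$$
This is an isomorphism, since both sides are free on $V'$. Thus the associated graded of $R^u(P)\to P$ is the quasi-isomorphism $R^u(Q_+)\to Q_+$. ∎

## 6. Comparison with the Dehling–Vallette resolution

*Proof of Theorem B(1).* For rooted trees, $\mathrm{or}[P]$ is the desuspended reduced bar construction. In $K\langle P\rangle$, the faces $\ell(e)=0$ give the bar differential, and the faces $\ell(e)=\infty$ give the cobar differential. So $K\langle P\rangle$ is the usual non-unital bar–cobar construction; compare [BM].

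Put $M(\Gamma)=\mathrm{or}(\Gamma)\otimes\mathcal E(\Gamma)$. Each $\mathcal E(n)$ is a resolution of $k$ with a basis permuted freely by $S_n$. An automorphism of $\Gamma$ that fixes a tuple of basis elements fixes the inputs of the root vertex. Proceeding upwards, it is the identity. Hence $M(\Gamma)$ is a free resolution of $\mathrm{or}(\Gamma)$.

Now consider
$$\mathsf TM(\Gamma)=\bigoplus_{(A,B)}\mathrm{or}(\Gamma/A\setminus B)\otimes\mathcal E(\Gamma/A).$$
Equip it with $d_{\mathcal E}$ plus the cubical boundary, where contracting an edge also composes its two labels in $\mathcal E$. This differential has the properties in Lemma 4, because $\mathcal E$ is a dg operad whose augmentation respects compositions. The resulting functor is $K\langle P\otimes\mathcal E\rangle$. By [DV, §2.5], this is $\widetilde\Omega\widetilde{\mathrm B}P$.

Next, let $X=\mathsf TM$ and $X'=\mathsf TM'$ be any two systems as in Lemma 4. We construct a morphism $f:X\to X'$ over $K$ by induction on the number of edges. On $M(\Gamma)$, apply $(*)$ to $X'(\Gamma)\to K(\Gamma)$, with $y=f\theta$ and $z=\varepsilon$. In the same way we obtain $f':X'\to X$.

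Modulo proper minors, $f'f$ induces a chain endomorphism of $M(\Gamma)$ over $\mathrm{or}(\Gamma)$. If $M(\Gamma)$ is minimal, this endomorphism is an automorphism. By induction on the number of edges, $f'f$ is then an automorphism of $X$. So $X$ is a retract of $X'$. If $M'$ is also minimal, then $f$ is an isomorphism. Applying $-\langle P\rangle$ proves the assertion. ∎

The next proposition shows that the formula $\Omega\mathrm B(P\otimes\mathcal E)$ has no analogue for four of the six structures.

**Proposition 7.** *Suppose that $2$ is not invertible in $k$. Let $\mathcal E'$ be a cyclic operad, modular operad, properad or wheeled properad, with a surjective morphism $\eta$ onto the constant one. Then some $\mathcal E'(c)_0$ is not projective over $\operatorname{Aut}c$.*

*Proof.* Choose a graph $\Gamma$ with an involution $\tau$ that moves every vertex. In the undirected cases, take two trivalent vertices joined by an edge. In the directed cases, take two upper vertices with one input leg each, two lower vertices with one output leg each, and all four edges from upper to lower vertices.

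Label the vertices $\tau$-equivariantly by elements of degree zero on which $\eta=1$. Their composite $x\in\mathcal E'(\partial\Gamma)_0$ satisfies $\tau x=x$ and $\eta(x)=1$. The involution $\tau$ acts nontrivially on the legs. If $\mathcal E'(\partial\Gamma)_0$ were projective, we could therefore write $x=y+\tau y$. This would give $1=2\eta(y)$. ∎

## 7. Koszul operads and sharp growth rates

*Proof of Theorem C.* A rooted tree whose vertices have arity at least two has no nontrivial automorphism fixing its leaves. Thus $F(V)(n)$ is a finite direct sum of tensor products of the $V(m)$.

Suppose that $d$ has been defined on the generators $V_{<n}$ of arity less than $n$, compatibly with $F(V_{<n})\to F(C_{<n})$. The finite filtration by the number of vertices shows that this map is a trivial fibration in every arity. By $(*)$, the cycle
$$V(n)\longrightarrow C(n)\xrightarrow{\ \delta\ }F(C_{<n})(n)$$
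lifts to an equivariant cycle $\theta:V(n)\to F(V_{<n})(n)$. Put $d=d_V+\theta$ on $V(n)$. As in Lemma 4, this defines a differential, and $(F(V),d)\to(F(C),\delta)$ is a trivial fibration. Applying $(*)$ one arity at a time shows that $(F(V),d)$ is cofibrant.

Now let $k$ be a field, let every $V(n)$ be minimal, and let $Q\to P$ be any cofibrant resolution. Since $P$ has zero differential, both $Q\to P$ and $P_{\min}\to P$ are surjective. We therefore obtain morphisms $P_{\min}\to Q\to P_{\min}$ over $P$. Their composite $\phi$ is a quasi-isomorphism.

Suppose that $\phi$ is an automorphism of $F(V_{<n})$. The exact sequence
$$0\to F(V_{<n})(n)\to F(V)(n)\to V(n)\to0$$
shows that $\phi$ induces a quasi-isomorphism from $V(n)$ to itself. By minimality, this is an isomorphism. By induction $\phi$ is an automorphism, so $P_{\min}$ is a retract of $Q$. ∎

The remaining statements use the following published results.

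* **(F1)** Over any ring, $\mathrm{Lie}$ and $\mathrm{Com}$ are Koszul. Their modules $C(n)$ lie in degree $n-2$, and are $\mathrm{sgn}$ and $\mathrm{Lie}(n)^*\otimes\mathrm{sgn}$ respectively [Fr].
* **(F2)** Let $G$ be a finite group and $U\ne0$ a finite-dimensional $G$-module in characteristic $p$. The first $t$ terms of its minimal projective resolution have total dimension $\Theta(t^{\operatorname{cx}U})$, where $\operatorname{cx}U$ is its complexity. Complexity is unchanged by duality, field extension and twisting by a one-dimensional module. By Quillen's theorem, the complexity of the trivial module is the $p$-rank of $G$ [Be, Chapter 5]. The $p$-rank of $S_n$ is $\lfloor n/p\rfloor$.
* **(F3)** A $\mathbb ZG$-lattice $U$ has a projective resolution whose first $t$ terms have total rank $O(t^r)$, where $r=\max_p\operatorname{cx}(U/pU)$ (Benson–Carlson [BC]).
* **(F4)** In characteristic $p$, $\operatorname{cx}\mathrm{Lie}(n)=v_p(n)$. This was conjectured by Erdmann, Lim and Tan, and proved by Cohen, Hemmer and Nakano [CHN].
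* **(F5)** The trivial $\mathbb ZS_n$-module has a free resolution with the following basis in degree $j$: the chains $I_1\supseteq I_2\supseteq\cdots$ of subsets of $\{1,\dots,n-1\}$ with $\sum|I_r|=j$ (De Concini–Salvetti [DS]).
* **(F6)** For even $m$, the integral cohomology of $\mathrm{Conf}_n(\mathbb R^m)$ is free and concentrated in the degrees $(m-1)i$ with $0\le i\le n-1$. The top group is $\mathrm{Lie}(n)^*\otimes\mathrm{sgn}$ (F. Cohen [Co]).

*Proof of Theorem B(2).* For reduced $P$, only finitely many trees contribute to (1) in arity $n$. Their automorphism groups embed in $S_n$, and each $P(\Gamma)$ has finite rank. By (F2), $\mathrm{or}(\Gamma)$ has complexity at most $\lfloor n/p\rfloor$. This proves the bound over a field. Over $\mathbb Z$, choose the resolutions $M(\Gamma)$ supplied by (F3). ∎

*Proof of Corollary D(1) and Theorem B(3).* The growth rates of the minimal models follow from Theorem C, (F1), (F2) and (F4). The integral statement follows in the same way, using (F3).

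If $Q$ is a cofibrant resolution of $\mathrm{Lie}$, then $\mathrm{Lie}_{\min}$ is a retract of $Q$. Passing to indecomposables gives $g_n(Q;t)\ge g_n(\mathrm{Lie}_{\min};t)$. ∎

*Proof of Corollary D(2).* A chain of subsets in (F5) is determined by the numbers $a_i=\#\{r:i\in I_r\}$, and its degree is $\sum a_i$. Tensor that resolution with the sign representation over $k$, shift it by $n-2$, and apply Theorem C. ∎

In degrees at most one, the generators are a bracket $\ell_0$, an alternator $\ell_1$ and a Jacobiator $\ell_{0,0}$. This is the list of operations in Roytenberg's weak Lie 2-algebras [Ro].

*Proof of Corollary D(3).* Let $U_m(n)$ be $\mathrm{Conf}_n(\mathbb R^m)$ modulo translations and positive dilations. It is a manifold of dimension $m(n-1)-1$, homotopy equivalent to $\mathrm{Conf}_n(\mathbb R^m)$.

Order the points of a configuration lexicographically. Its Fox–Neuwirth cell records this order, together with the number $m-1-a_i$ of initial coordinates shared by the $i$th and $(i+1)$st points. Here $0\le a_i\le m-1$. The cell has dimension $n-2+\sum a_i$, and $S_n$ permutes the cells freely. The cellular complex $\mathrm{FN}_m(n)$ computes the Borel–Moore homology of $U_m(n)$.

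The inclusion $0\times\mathbb R^m\subset\mathbb R^{m+1}$ preserves the labels $a_i$, and makes $\mathrm{FN}_m(n)$ a subcomplex of $\mathrm{FN}_{m+1}(n)$. Let $\mathrm{FN}(n)$ be the union. It agrees with $\mathrm{FN}_m(n)$ in degrees at most $n+m-3$.

For even $m$, the action of $S_n$ preserves the orientation of $U_m(n)$. By Poincaré duality and (F6), the only homology of $\mathrm{FN}_m(n)$ in degrees below $n+m-3$ is $\mathrm{Lie}(n)^*\otimes\mathrm{sgn}$, in degree $n-2$. Letting $m$ grow, we see that $\mathrm{FN}(n)$ is a free resolution of this lattice. It remains a resolution after tensoring with $k$. Now apply Theorem C to $\mathrm{Com}$. ∎

Getzler and Jones [GJ] proposed to obtain such a differential from a cell decomposition of the Fulton–MacPherson operad. That decomposition has "bad cells", as Tamarkin observed [Vo]. Corollary D(3) shows that, in the limit $m=\infty$, their generators and their linear differential nevertheless extend to a cofibrant model over $\mathbb Z$.
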